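\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Characters of simple Harish-Chandra modules]{Structure and characters of simple Harish-Chandra modules over the generalized Witt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realize every unbounded simple Harish-Chandra module over every simple generalized Witt algebra by free fields, and we determine all of its weight multiplicities.
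\end{abstract}

\noindent{\em Keywords:} generalized Witt algebra, Harish-Chandra module, character, affine Lie algebra, chiral de Rham complex

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B66, 17B67, 17B68, 17B69

\section{Introduction}

All vector spaces are over $\C$. Let $D$ be a nonzero vector space, and let $G$ be an additive subgroup of $D^*$ that separates the points of $D$. The simple generalized Witt algebra $W=W(G,D)$ is the space $\C[G]\otimes D$ with the bracket
$$[t^ad,t^{a'}d']=t^{a+a'}\big(a'(d)d'-a(d')d\big),\qquad a,a'\in G,\ d,d'\in D.$$
A Harish-Chandra module is a module on which $D$ acts diagonally with finite dimensional weight spaces. It is called bounded if the dimensions of these spaces are bounded.

Simple Harish-Chandra modules were classified by O. Mathieu \cite{Mat} for the Virasoro algebra, by R. L\"u and K. Zhao \cite{LZ} for the higher rank Virasoro algebras, and by Y. Billig and V. Futorny \cite{BF2} for vector fields on a torus. R. L\"u and Y. Xue \cite{LX} extended the classification to every $W(G,D)$. The bounded modules in their list are explicit. The others are defined only as the simple quotients $L(X,G_0,a_0)$ of induced modules with infinite dimensional weight spaces, so the list does not tell us their weight multiplicities.

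Y. Billig and K. Zhao \cite{BZ} raised the problem of computing these multiplicities for $\dim D=1$ and obtained an upper bound. For the two dimensional torus, some of the modules were described by Y. Billig, A. Molev and R. Zhang \cite{BMZ}. The closest earlier work is \cite{BF1}, which treats tori of all dimensions. It shows that the vertex operator modules of \cite{B} are simple over the vector fields, unless they belong to the chiral de Rham complex of \cite{MSV}. To our knowledge, two cases have remained open. One is the exceptional series coming from that complex. The other is the case in which $G_0$ spans $D^*$, so that no element of $D$ defines the grading of the module. The second case is the typical one for generalized Witt algebras, and it includes the problem of Billig and Zhao.

We settle all cases. Each unbounded simple Harish-Chandra module turns out to be a space of exact chiral forms, or the tensor product of a Fock space with simple modules over the affine algebra $\widehat\gl_N$ and the Virasoro algebra. Section 2 fixes notation. Section 3 recalls the modules of \cite{B,BF1} and adapts them to arbitrary $G$. Section 4 determines their singular vectors by degenerating $W$ to a loop algebra. In Section 5 we embed a category of $\widehat\gl_N$-modules into the category of Harish-Chandra modules, see Theorem \ref{lattice}, and we prove the main result, see Theorem \ref{main}. The plan of studying the singular vectors of a module together with those of its dual is taken from \cite{BF1}, and the irreducibility theorem of that paper is recovered along the way.

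\section{Preliminaries}

By \cite[Theorem 5.12]{LX}, unbounded simple Harish-Chandra modules exist only if $\dim D<\infty$, which we assume. Fix a decomposition $G=G_0\oplus\Z a_0$. If $G_0=0$, then $W$ is the centerless Virasoro algebra, whose characters are given in \cite{FF}. So we assume $G_0\neq0$.

The coefficient of $a_0$ defines a decomposition $W=W^-\oplus W^0\oplus W^+$. For a simple weight $W^0$-module $X$, let $L(X)=L(X,G_0,a_0)$ be the simple quotient of the module induced from $X$ with $W^+X=0$.

Put $E=\operatorname{span}_\C G_0$, $N=\dim E$ and $T=E^*$. Choose a basis $x_1,\dots,x_N$ of $E$ inside $G_0$, with dual basis $d_1,\dots,d_N$. Let $\cW=\C[G]\otimes(T\oplus\C d_0)$ be the generalized Witt algebra defined by
$$(a+na_0)(d)=a(d),\qquad (a+na_0)(d_0)=n,\qquad a\in G_0,\ n\in\Z,\ d\in T.$$
For $\theta\in E$ it has the subalgebra
$$\g_\theta=\operatorname{span}\{t^{a+na_0}(d+\theta(d)d_0)\mid a\in G_0,\ n\in\Z,\ d\in T\}.$$
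Exactly one of the following cases occurs.
\begin{itemize}
\item \emph{The rational case:} $a_0\notin E$. Then $N=\dim D-1$. We identify $T$ with $\ker a_0$, so that $D=T\oplus\C d_0$ and $W=\cW$.
\item \emph{The irrational case:} $a_0\in E$. Then $N=\dim D$ and $T=D$. We identify $W$ with $\g_{a_0}$.
\end{itemize}

We identify $\gl_N$ with $E\otimes T$, and write $J^{ij}=x_i\otimes d_j$ for the matrix units. For a finite dimensional $\gl_N$-module $V$ and $\sigma\in D^*$, the tensor module $\Gamma(V,\sigma)=\C[G_0]\otimes V$ over $W^0$ is given by
$$t^ad\cdot(t^b\otimes v)=t^{a+b}\otimes\big((b+\sigma)(d)+a\otimes d\big)v,$$
where $a\otimes d_0$ is read as $0$ in the rational case. Suppose that $\sigma\in E$ and $1\le k\le N$. Then $\Gamma(\sigma,k)$ denotes the image of the de Rham map
$$\Gamma(\wedge^{k-1}E,\sigma)\to\Gamma(\wedge^kE,\sigma),\qquad t^b\otimes v\mapsto t^b\otimes(b+\sigma)\wedge v.$$

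\begin{theorem}[{\cite[Theorems 3.6, 4.11, 5.12 and Corollary 3.7]{LX}}]\label{LX}
Every unbounded simple Harish-Chandra $W$-module is isomorphic to $L(X,G_0,a_0)$ for some $G_0,a_0$. Here $X$ is one of the following simple $W^0$-modules:
\begin{itemize}
\item[(a)] $\Gamma(V,\sigma)$ with $V$ finite dimensional and simple, where $\sigma\notin E$ or $V$ is not an exterior power of $E$;
\item[(b)] $\Gamma(\sigma,k)$ with $\sigma\in E$ and $1\le k\le N$.
\end{itemize}
\end{theorem}

Let $\g$ be $\cW$ or some $\g_\theta$, with its decomposition $\g^-\oplus\g^0\oplus\g^+$. Our $\g$-modules will be graded as $M=\bigoplus M_{e,\mu}$, with finite dimensional components. The \emph{energy} $e$ lies in a coset of $\Z$ and is bounded below, and $\mu$ lies in a coset of $G_0$ in $E$. An element of degree $a+na_0$ maps $M_{e,\mu}$ to $M_{e-n,\mu+a}$. The elements $d\in T$ and $d_0$ of $\cW$ will act on $M_{e,\mu}$ by $\mu(d)$ and $-e$. In both the rational and the irrational case, the $M_{e,\mu}$ are then the weight spaces for $W$.

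The \emph{top} of $M$ is its part of least energy. A vector is \emph{singular} if $\g^+$ kills it. The singular vectors form a graded $\g^0$-module.

Let $\iota$ be the involution of $\cW$ induced by $a_0\mapsto-a_0$ and $d_0\mapsto-d_0$. It exchanges $\g_\theta$ and $\g_{-\theta}$. For a $\cW$-module $M$, let $M'$ be the graded dual, with the action $\la xf,v\ra=-\la f,\iota(x)v\ra$.

\begin{lemma}\label{criterion}
Let $M$ be a graded $\cW$-module with top $X$.
\begin{itemize}
\item[(1)] $M=U(\g^-)X$ if and only if all $\iota(\g)$-singular vectors of $M'$ lie in its top.
\item[(2)] Suppose that $X$ is a simple $W^0$-module, that $M=U(W^-)X$, and that all $W$-singular vectors of $M$ lie in $X$. Then $M\cong L(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The $\iota(\g)$-singular vectors of $M'$ are the functionals that vanish on $\g^-M$. By induction on the energy, $M=U(\g^-)X$ if and only if $M=X+\g^-M$.

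(2) The top of a nonzero submodule consists of singular vectors. So the submodule contains $X$, and it equals $M$.
\end{proof}

\section{Structure of free field modules}

Consider the Heisenberg algebra with generators $\beta_{i,n}$ $(n\in\Z)$ and $\gamma^i_n$ $(n\ne0)$, where $1\le i\le N$. Its only nonzero brackets are $[\beta_{i,-n},\gamma^i_n]=1$. For $\tau\in E$, put
$$A_\tau=\bigoplus_{\mu\in\tau+G_0}\C t^\mu,\qquad F_\tau=A_\tau\otimes\C[\beta_{i,-n},\gamma^i_{-n}\mid n>0].$$
On $F_\tau$ the positive modes act by differentiation, and $\beta_{i,0}$ acts on $t^\mu$ by $\mu(d_i)$. Put
$$\beta_i(z)=\sum_n\beta_{i,n}z^{-n-1},\qquad \gamma^i(z)=\sum_{n\ne0}\gamma^i_nz^{-n},$$
$$Y_a(z)=t^a\exp\Big(\sum_ia(d_i)\gamma^i(z)\Big),\qquad a\in G_0.$$
The fields $\beta_i$, $\partial\gamma^i$ and $Y_a$ make $F_0$ a vertex algebra with Virasoro field $\sum_i{:}\partial\gamma^i\beta_i{:}$, and $F_\tau$ is a module over it. The mode $y_n$ of a state $y$ is always indexed so that it lowers the energy by $n$.

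Let $\widehat\gl_N$ be the affine algebra at level one:
$$[J^{ij}_m,J^{kl}_n]=\delta_{jk}J^{il}_{m+n}-\delta_{il}J^{kj}_{m+n}+m\delta_{m+n,0}\delta_{il}\delta_{jk}.$$
With $I=\sum_iJ^{ii}$, we use the Virasoro field
$$\frac1{2(N+1)}\Big(\sum_{i,j}{:}J^{ij}J^{ji}{:}+{:}II{:}\Big)+\frac12\partial I.$$
Let $V$ be the finite dimensional simple $\gl_N$-module of highest weight $\lambda$, and put $|\lambda|=\sum_i\lambda_i$. We write $\widehat V$ for the simple $\widehat\gl_N$-module with top $V$. This top has energy
$$\Delta(V)=\frac{\sum_i\lambda_i(\lambda_i+N+1-2i)+|\lambda|^2}{2(N+1)}-\frac{|\lambda|}2.$$

For $c\in\C$, let $\cK_c$ be the category of $\widehat\gl_N$-modules $K$ with the following properties:
\begin{itemize}
\item $K$ has finite length, and its composition factors have the form $\widehat V$;
\item $\gl_N$ and $L_0$ act semisimply, and the energies lie in $c+\Z$.
\end{itemize}
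We write $K^+$ for the space of vectors killed by all $J^{ij}_n$ with $n>0$.

Let $R_h$ be the simple Virasoro module of central charge $0$ generated by a highest weight vector $r_h$ of weight $h$. Thus $R_0=\C$. For $K\in\cK_c$, put
$$M(K,h,\tau)=F_\tau\otimes K\otimes R_h,$$
and let $\omega(z)$ be the sum of the three Virasoro fields.

\begin{proposition}\label{action}
The following formulas define an action of $\cW$ on $M(K,h,\tau)$:
\begin{align}
\sum_n t^{a+na_0}d_i\,z^{-n-1}\mapsto{}&{:}\beta_iY_a{:}+\sum_ja(d_j)J^{ji}Y_a,\label{vert}\\
\sum_n t^{a+na_0}d_0\,z^{-n-2}\mapsto{}&-{:}\omega Y_a{:}-\sum_{i,j}a(d_i)\,\partial\gamma^jJ^{ij}Y_a+\sum_ia(d_i)\,\partial^2\gamma^iY_a.\label{hor}
\end{align}
They define an action in the same way on the underlying vertex algebra.
\end{proposition}
\begin{proof}
For $G_0=\bigoplus_i\Z x_i$ this is Billig's theorem \cite{B}, in the form stated in \cite[Section 6]{BF1}. Fix a vector $w$ in $\C[\beta_{i,-n},\gamma^i_{-n}]\otimes K\otimes R_h$. Each operator above sends $t^\mu w$ to $t^{\mu+a}$ times a polynomial function of $(a,\mu)$, with values in a finite dimensional space. The commutation relations are therefore polynomial identities. They hold on a lattice, so they hold on $E$.
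\end{proof}

\begin{lemma}\label{top}
Let $V\subset K^+$ be a $\gl_N$-submodule of energy $e$. Then $A_\tau\otimes V\otimes r_h$ consists of $\cW$-singular vectors. For $v\in V\otimes r_h$, $a\in G_0$ and $d\in T$, we have
$$t^ad\cdot t^\mu v=t^{\mu+a}(\mu(d)+a\otimes d)v,\qquad t^ad_0\cdot t^\mu v=-(e+h)t^{\mu+a}v.$$
\end{lemma}
\begin{proof}
The space in question is the top of $M(K_1,h,\tau)$, where $K_1$ is the submodule generated by $V$. So it is singular. The two formulas follow by taking zero modes in \eqref{vert} and \eqref{hor}, using $[L_{-1},(Y_a)_1]=0$.
\end{proof}

We next recall the chiral de Rham complex \cite{MSV}, \cite[Section 10]{BF1}. Let $\Lambda$ be the vacuum module of the odd fields $\varphi^i(z)=\sum\varphi^i_nz^{-n}$ and $\psi_i(z)=\sum\psi_{i,n}z^{-n-1}$, with $[\varphi^i_m,\psi_{j,n}]_+=\delta_{ij}\delta_{m+n,0}$. The currents $J^{ij}={:}\varphi^i\psi_j{:}$ act at level one, and their Virasoro field is $\sum_i{:}\partial\varphi^i\psi_i{:}$.

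For $k=mN+j$ with $m\in\Z$ and $0\le j<N$, put
$$V_k=\wedge^jE\otimes{\det}^m,\qquad e_k=\Delta(V_k)=\tfrac12Nm(m-1)+jm.$$
We call the modules $V_k$ \emph{exceptional}. They satisfy
$$V_k^*\otimes\det\cong V_{N-k},\qquad e_{k+1}-e_k=\lfloor k/N\rfloor,\qquad e_0=\dots=e_N=0.$$
By the boson-fermion correspondence \cite{F}, the part of $\Lambda$ of charge $k$ is $\widehat V_k$. Its graded dimension is $P(q)^N\Theta_k(q)$, where
$$P(q)=\prod_{n\ge1}(1-q^n)^{-1},\qquad \Theta_k(q)=\sum_{\substack{m\in\Z^N\\ m_1+\dots+m_N=k}}q^{\sum_i m_i(m_i-1)/2}.$$
Put
$$\Omega_\tau=F_\tau\otimes\Lambda,\qquad \Omega^k_\tau=M(\widehat V_k,0,\tau),\qquad Q=\sum_{i,n}\beta_{i,-n}\varphi^i_n,\qquad B^k_\tau=Q\Omega^{k-1}_\tau.$$
Then $Q^2=0$, and $Q$ is an odd derivation of the vertex superalgebra $\Omega_0$. The latter is simple. Indeed, the Heisenberg and Clifford modes take any nonzero submodule to some $t^\mu$, and $Y_{-\mu}$ takes $t^\mu$ to the vacuum.

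\begin{lemma}\label{complex}
\begin{itemize}
\item[(1)] The states in $\Omega_0$ of the fields \eqref{vert} and \eqref{hor} lie in $Q\Omega_0^{-1}$. Hence $Q$ commutes with $\cW$.
\item[(2)] The complex $(\Omega_\tau,Q)$ is exact in positive energy. In energy $0$ it is the de Rham complex.
\item[(3)] For $1\le k\le N$, the top of $B^k_\tau$ is the space of exact $k$-forms in energy $0$. For $k>N$, it is the top of $\Omega^k_\tau$. For $k\le0$, it is the isomorphic image under $Q$ of the top of $\Omega^{k-1}_\tau$.
\end{itemize}
In particular, the top of $B^k_\tau$ has energy $\epsilon_k$, where $\epsilon_k=e_k$ for $k\ge1$ and $\epsilon_k=e_{k-1}$ for $k\le0$.
\end{lemma}
\begin{proof}
We have $Qt^a=\sum_ia(d_i)\varphi^i_0t^a$. Thus $Q(\psi_{i,-1}t^a)$ is the state of \eqref{vert}. Let $\chi=\sum_i\gamma^i_{-1}\psi_{i,-1}1$, so that $Q\chi=\omega$. Then
$$Q(\chi_{(-1)}t^a)=\omega_{(-1)}t^a+\sum_{i,j}a(d_i)\gamma^j_{-1}J^{ij}_{-1}t^a-2\sum_ia(d_i)\gamma^i_{-2}t^a,$$
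which is minus the state of \eqref{hor}. This proves (1).

Part (2) follows from $[Q,\chi_0]_+=L_0$ and the formula for $Q$. It gives (3) for $1\le k\le N$. If $k>N$, then $e_{k+1}>e_k>0$. So the top of $\Omega^k_\tau$ is closed, and hence exact. If $k\le0$, then $e_{k-2}>e_{k-1}>0$. So the top of $\Omega^{k-1}_\tau$ contains no nonzero exact vector, and hence no nonzero closed one.
\end{proof}

For $K\in\cK_c$, let $K'$ be the graded dual with the action
$$\la J^{ij}_nf,v\ra=-\la f,J^{ij}_{-n}v\ra+\delta_{n,0}\delta_{ij}\la f,v\ra.$$
The dual of $\widehat V$ is the simple module with top $V^*\otimes\det$. The next lemma is a version of the pairing in \cite[Section 8]{BF1}.

\begin{lemma}\label{dual}
$M(K,h,\tau)'\cong M(K',h,-\tau)$ and $(B^k_\tau)'\cong B^{N+1-k}_{-\tau}$.
\end{lemma}
\begin{proof}
Give the graded dual of $M(K,h,\tau)$ the structure of a contragredient vertex algebra module \cite[Section 5.2]{FHL}. If a state $y$ of energy $s$ satisfies $L_1y=0$, then $y_n$ acts on the dual as $(-1)^sy_{-n}^{\,t}$.

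The bracket of $\cW$ with $L_1=-t^{a_0}d_0$ shows that $L_1$ kills the states of \eqref{vert} and \eqref{hor}. These have energies $1$ and $2$. So the resulting action of $\cW$ is the one on $M(K,h,\tau)'$.

The contragredient of a tensor product is the tensor product of the contragredients. On the dual of $F_\tau$, the operators $\beta_{i,n}$, $\gamma^i_n$, $t^a$ act as $-\beta_{i,-n}^t$, $(\gamma^i_{-n})^t$, $(t^a)^t$, and this module is $F_{-\tau}$. Since $L_1J^{ij}_{-1}1=-\delta_{ij}1$, the contragredient of $K$ is $K'$. Finally, $R_h$ is self-dual. This proves the first claim.

Let $\varphi^i_n$ and $\psi_{i,n}$ act on the graded dual of $\Lambda$ as $(\varphi^i_{-n})^t$ and $\psi_{i,-n}^t$. The resulting Clifford module is isomorphic to $\Lambda$, and its currents are those of the definition of $K'$. Hence $(\Omega^k_\tau)'\cong\Omega^{N-k}_{-\tau}$, and $Q^t$ corresponds to $-Q$. The dual of the image of $Q$ is the image of $Q^t$, which gives the second claim.
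\end{proof}

\section{Classification of singular vectors}

We first reduce the problem for $\g_\theta$ to the loop algebra $\g_0$. Grade the space $\C[\beta_{i,-n},\gamma^i_{-n}]\otimes K$ by $\deg\gamma=1$, $\deg\beta=-1$ and $\deg K=0$. Then each operator $\gamma^i_n$ has degree $1$, and each $\beta_{i,n}$ with $n\ne0$ has degree $-1$.

\begin{lemma}\label{degenerate}
Let $t^\mu w\in M(K,0,\tau)$ be a nonzero $\g_\theta$-singular vector, and let $w_0$ be the component of $w$ of least degree. Then $t^0w_0\in M(K,0,0)$ is $\g_0$-singular. If $K=\widehat V_k$ and $Q(t^\mu w)=0$, then $Q(t^0w_0)=0$.
\end{lemma}
\begin{proof}
For $n>0$, the equation $t^{a+na_0}(d_i+\theta(d_i)d_0)\cdot t^\mu w=0$ is polynomial in $a$. Since $G_0$ is Zariski dense in $E$, the part that is homogeneous of order $j$ in $a$ vanishes for each $j$.

In \eqref{vert}, this part is the corresponding operator for $\mu=0$, which has degree $j-1$, plus an operator of degree $j$ coming from $\beta_{i,0}$. In \eqref{hor}, this part is a sum of operators of degree at least $j$. The component of degree $\deg w_0+j-1$ of our equation is therefore the order $j$ part of $t^{a+na_0}d_i\cdot t^0w_0=0$.

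Similarly, $Q$ is its value for $\mu=0$, of degree $-1$, plus an operator of degree $0$.
\end{proof}

Let $t^0w\in M(K,0,0)$ be $\g_0$-singular, with $w\ne0$ homogeneous. Taking $a=0$ in \eqref{vert} gives $\beta_{i,n}w=0$ for $n>0$. Hence $w\in\C[\beta_{i,-n}]\otimes K$, and $\deg w=-p$ for some $p\ge0$.

For a polynomial $f\in\C[x_1,\dots,x_N]$, define commuting operators $f_l$ by
$$f\Big(\sum_{m\ge1}\gamma_mu^m\Big)=\sum_{l\ge0}f_lu^l,\qquad \gamma_m=(\gamma^1_m,\dots,\gamma^N_m).$$
Expand the equations for $w$ in $a$, and set all $\gamma^i_{-m}$ with $m>0$ equal to zero in the result. Powers of linear forms span the polynomials, so for every $f$ we obtain
\begin{equation}\label{basic}
\sum_{m\ge1}\beta_{i,-m}f_{m+n}w+\sum_{l\ge0}\sum_b(\partial_bf)_lJ^{bi}_{n-l}w=0,\qquad n\ge1.
\end{equation}
If $p=0$, then linear $f$ give $w\in K^+$.

\begin{lemma}\label{key}
If $K=\widehat V$ and $p>0$, then $V\cong V_k$ for some $k\le0$.
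\end{lemma}
\begin{proof}
Let $\Phi$ be a homogeneous polynomial of degree $p$ in the $\gamma^i_m$, $m\ge1$. Then $\Phi w\in\widehat V$. Write $\la\Phi\ra\in V$ for the component of $\Phi w$ in the top.

Apply $\Phi$ to \eqref{basic} with $f=x_b$, and use $[\Phi,\beta_{i,-m}]=-\partial\Phi/\partial\gamma^i_m$. This gives
\begin{equation}\label{linear}
J^{bi}_n\Phi w=(D^{bi}_n\Phi)w,\qquad D^{bi}_n=\sum_{m\ge1}\gamma^b_{m+n}\frac{\partial}{\partial\gamma^i_m},\qquad n\ge1.
\end{equation}
Choose a monomial $\Phi$ with $\Phi w\neq0$ whose sum of lower indices is maximal. By \eqref{linear}, $\Phi w\in\widehat V^+=V$. So the map $\la\cdot\ra$ is nonzero.

Now let $f$ be homogeneous of degree $j\ge2$, and let $\Phi$ have degree $p-j+1$. Apply $\Phi$ to \eqref{basic} and project to the top. The terms with $l>n$ disappear, and those with $l<n$ can be rewritten by \eqref{linear}. With $\gamma(u)=\sum_{m\ge1}\gamma_mu^m$, we have
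$$\sum_{k\ge1}u^kD^{bi}_k\gamma^c(u)=\delta_{ci}\Big(u\frac{d}{du}-1\Big)\gamma^b(u).$$
The chain rule and Euler's identity then give
$$\sum_{l<n}\sum_bD^{bi}_{n-l}(\partial_bf)_l=(n-j+1)(\partial_if)_n.$$
So we arrive at
\begin{equation}\label{master}
\sum_b\big(J^{bi}+(n-j+1)\delta_{bi}\big)\la(\partial_bf)_n\Phi\ra=\sum_{m\ge1}\Big\la S_m\frac{\partial\Phi}{\partial\gamma^i_m}\Big\ra,
\end{equation}
where
$$S_m=f_{m+n}-\sum_{l<n}\sum_b(\partial_bf)_l\,\gamma^b_{m+n-l}.$$

Case 1. $N=1$.

Let $J^{11}$ act on $V$ by $c$, and write $x=x_1$. Let $s\ge1$ be maximal such that $\la(x^s)_n\Phi\ra\ne0$ for some $n$ and $\Phi$. For this $s$, choose $n$ minimal. Note that $n\ge s$.

Take $f=x^{s+1}/(s+1)$ in \eqref{master}. The terms with $f_{m+n}$ vanish because $s$ is maximal. The other terms on the right vanish because $n$ is minimal. Hence $c=s-n$ is a nonpositive integer, and $V=V_c$.

Case 2. $N\ge2$.

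Take $f=\xi^2/2$ with $\xi\in E$. Then
$$S_n=\tfrac12\xi_n^2,\qquad S_m=-\tfrac12\sum_{m<l<n}\xi_l\xi_{m+n-l}\quad(m<n).$$
Let $n$ be minimal such that $\la\cdot\ra$ is nonzero on polynomials in $\gamma_1,\dots,\gamma_n$. Next let $s$ be minimal such that $\la g(\gamma_n)\Psi\ra\ne0$ for some $g$ of degree $s$ and some polynomial $\Psi$ in $\gamma_1,\dots,\gamma_{n-1}$. Then $s\ge1$. Fix such a $\Psi$, and define a nonzero linear map
$$y:S^sE\to V\otimes{\det}^{n-1},\qquad y(g)=\la g(\gamma_n)\Psi\ra.$$

Put $\Phi=g(\gamma_n)\Psi$ in \eqref{master}, with $\deg g=s-1$. The terms with $m>n$ are zero, and those with $m<n$ vanish because $s$ is minimal. For the action of $\gl_N$ on $V\otimes\det^{n-1}$, this gives
\begin{equation}\label{rud}
(\xi\otimes d)\,y(\xi g)=\tfrac12\,y(\xi^2\partial_dg),\qquad \xi\in E,\ d\in T.
\end{equation}
Polarizing in $\xi$, we get
\begin{equation}\label{pol}
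(\xi\otimes d)\,y(\xi'g)+(\xi'\otimes d)\,y(\xi g)=y(\xi\xi'\partial_dg).
\end{equation}
These equations are of the type solved by Rudakov \cite{R}. We include the short argument.

Suppose that $s\ge2$. After a linear change of coordinates, $v_0=y(x_1^s)$ is nonzero. Put $v_1=y(x_1^{s-1}x_2)$. By \eqref{rud},
$$J^{11}v_0=\tfrac{s-1}2v_0,\quad J^{12}v_0=0,\quad J^{11}v_1=\tfrac{s-2}2v_1,\quad J^{12}v_1=\tfrac12v_0.$$
By \eqref{pol} with $\xi=x_1$, $\xi'=x_2$ and $g=x_1^{s-1}$,
$$J^{21}v_0=\tfrac s2v_1,\qquad J^{22}v_0=-\tfrac12v_0.$$
Thus $[J^{12},J^{21}]v_0=\frac s4v_0$, whereas $(J^{11}-J^{22})v_0=\frac s2v_0$. This is impossible, so $s=1$.

With $y_a=y(x_a)$, equation \eqref{pol} now reads $J^{ai}y_b+J^{bi}y_a=0$. Its solutions form a $\gl_N$-submodule of $T\otimes V\otimes\det^{n-1}$, so we may take $y$ to be a highest weight vector. Then some $y_a$ is a highest weight vector of $V\otimes\det^{n-1}$, of weight $\lambda$ say.

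We have $J^{bb}y_b=0$ for all $b$, so $\lambda_a=0$. For $b\ne a$ we have $\lambda_by_a=-J^{ab}y_b$, and $J^{bb}$ acts on the right side by $-1$. So $\lambda_b\in\{0,-1\}$. Hence $V\otimes\det^{n-1}\cong V_{-i}$ with $0\le i<N$, and $V\cong V_{-i-N(n-1)}$.
\end{proof}

\begin{proposition}\label{generic}
Let $K\in\cK_c$ and $\theta,\tau\in E$.
\begin{itemize}
\item[(1)] Suppose that $K$ has no composition factor $\widehat V_k$ with $k\le0$. Then the space of $\g_\theta$-singular vectors in $M(K,0,\tau)$ is $A_\tau\otimes K^+$.
\item[(2)] Suppose that $K$ has no composition factor $\widehat V_k$ with $k\ge N$, and that $K$ is generated by its top. Then $M(K,0,\tau)$ is generated by its top under $\g_\theta^-$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Let $t^\mu w\ne0$ be singular, and let $w_0$ be as in Lemma \ref{degenerate}. Then $t^0w_0$ gives a nonzero $\g_0$-singular vector of the same degree in $M(\widehat V,0,0)$, for some composition factor $\widehat V$ of $K$. By Lemma \ref{key}, $\deg w_0=0$, and so $w_0\in K^+$.

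By Lemma \ref{top}, $t^\mu(w-w_0)$ is again singular. All its components have positive degree. But the least component of a nonzero singular vector has degree $-p\le0$. Hence $w=w_0$.

(2) The space $(K')^+$ is the top of $K'$, and $K'$ satisfies the hypothesis of (1). Apply Lemmas \ref{dual} and \ref{criterion}(1).
\end{proof}

Part (2) applies in particular to $\Omega_0^{-1}$. This one module will control the whole exceptional series.

\begin{lemma}\label{exact}
Let $y\in\Omega_0^{-1}$ and $n>0$. Then $(Qy)_n$ kills every $\g_0$-singular vector of $\Omega_\tau$.
\end{lemma}
\begin{proof}
By Proposition \ref{generic}(2), the module $\Omega^{-1}_0$ is generated under $\g_0^-$ by the vectors $\psi_{i,-1}t^a$. The operator $Q$ commutes with $\g_0$ and sends these vectors to the states of \eqref{vert}. So the field of $Qy$ is a linear combination of iterated normally ordered products of derivatives of the fields \eqref{vert}.

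We use induction on the number of factors. Let $Z$ be a field \eqref{vert}, and suppose that the positive modes of a field $Z'$ kill all singular vectors. The $n$-th mode of ${:}(\partial^jZ)Z'{:}$ is a linear combination of terms $Z_mZ'_{n-m}$ with $m<0$ and $Z'_{n-m}Z_m$ with $m\ge0$. The terms with $m\ne0$ clearly kill singular vectors. So does $Z'_nZ_0$, because $Z_0$ preserves the space of singular vectors.
\end{proof}

\begin{proposition}\label{forms}
For all $k\in\Z$ and $\theta,\tau\in E$, the $\g_\theta$-singular vectors of $B^k_\tau$ lie in its top.
\end{proposition}
\begin{proof}
Suppose that $B^k_\tau$ has a nonzero singular vector of energy $e$. By Lemma \ref{degenerate}, there is a nonzero $\g_0$-singular vector $v\in\Omega^k_0$ of energy $e$ with $Qv=0$. By Lemma \ref{exact},
$$Qy_nv=(Qy)_nv=0,\qquad y\in\Omega_0^{-1},\ n>0.$$
The vectors $y_nv$ with $y\in\Omega_0$ and $n\in\Z$ span the vertex algebra submodule generated by $v$ \cite[Proposition 4.5.6]{LL}. Since $\Omega_0$ is simple, they span $\Omega_0$. Comparing charges and energies, we see that $Q$ vanishes on $\Omega_0^{k-1}$ in all energies less than $e$. By Lemma \ref{complex}, it does not vanish in energy $\epsilon_k$. Therefore $e\le\epsilon_k$.
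\end{proof}

\begin{proposition}\label{hnonzero}
If $h\ne0$, then the $\cW$-singular vectors of $M(\widehat V,h,\tau)$ lie in its top.
\end{proposition}
\begin{proof}
Let $v$ be a homogeneous singular vector. Expand it in a basis of $R_h$. Its coefficients are $\g_0$-singular vectors of $M(\widehat V,0,\tau)$.

The field \eqref{hor} has the form $H_a(z)\otimes1-Y_a(z)\otimes L^R(z)$, where $H_a$ is the field \eqref{hor} for $h=0$ and $L^R$ is the Virasoro field of $R_h$. The positive modes of $H_a$ kill the coefficients of $v$. If $V$ is not exceptional, this follows from Proposition \ref{generic}(1). If $V$ is exceptional, it follows from Lemmas \ref{complex}(1) and \ref{exact}. Hence
$$\sum_m\big((Y_a)_{n-m}\otimes L^R_m\big)v=0,\qquad n>0,\ a\in G_0.$$
Taking $a=0$ gives $v=v_1\otimes r_h$. The component along $r_h$ then gives $h(Y_a)_nv_1=0$. Its linear part in $a$ shows that $\gamma^i_nv_1=0$ for $n>0$. We also have $\beta_{i,n}v_1=0$ for $n>0$, so $v_1=t^\mu w$ with $w\in\widehat V$. Now \eqref{vert} gives $w\in\widehat V^+=V$.
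\end{proof}

\section{Characters of simple Harish-Chandra modules}

We begin by showing that, away from the exceptional series, $W$ detects the whole structure of a $\widehat\gl_N$-module.

\begin{theorem}\label{lattice}
Let $\cK_c^\circ$ be the full subcategory of $\cK_c$ consisting of the modules with no composition factor $\widehat V_k$, $k\in\Z$. For every $\tau\in E$, the functor $K\mapsto F_\tau\otimes K$ from $\cK_c^\circ$ to Harish-Chandra $W$-modules is exact and fully faithful. Every $W$-submodule of $F_\tau\otimes K$ has the form $F_\tau\otimes K_1$ for a submodule $K_1$ of $K$.
\end{theorem}
\begin{proof}
Exactness is clear. Put $\theta=0$ in the rational case and $\theta=a_0$ in the irrational case, so that $\g_\theta\subset W$. Let $M_1$ be a nonzero submodule of $F_\tau\otimes K$ whose top has energy $e$. By Proposition \ref{generic}(1), this top lies in $A_\tau\otimes K^+_e$.

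By Lemma \ref{top}, the latter space is a direct sum of tensor modules $\Gamma(V,\tau-e\theta)$ over $\g_\theta^0\cong W(G_0,T)$, with $V$ simple and not exceptional. These modules are simple, and they are pairwise nonisomorphic for distinct $V$ \cite[Theorem 3.6, Lemma 3.9]{LX}. By Schur's lemma, $M_1$ contains $A_\tau\otimes V$ for a simple $\gl_N$-submodule $V\subset K_e^+$.

Let $K_2$ be the submodule of $K$ generated by $V$. By Proposition \ref{generic}(2), $M_1$ contains $F_\tau\otimes K_2$. Passing to $K/K_2$ and using induction on the length, we obtain the statement about submodules. Applied to the graph of a homomorphism, this statement shows that the functor is fully faithful.
\end{proof}

Let $X$ be as in Theorem \ref{LX}. The weights of $L(X)$ have the form $\sigma-na_0+b$, with $n\ge0$ and $b\in G_0$. When $X=\Gamma(V,\sigma)$, put
$$(\tau,h)=\begin{cases}\big(\sigma|_T,\ -\sigma(d_0)-\Delta(V)\big)&\text{in the rational case},\\[2pt] \big(\sigma+\Delta(V)a_0,\ 0\big)&\text{in the irrational case}.\end{cases}$$
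We normalize the graded dimensions $\ch\widehat V$ and $\ch R_h$ so that they start in degree $0$. We also put
$$\mathcal B_k(q)=q^{-\epsilon_k}P(q)^{3N}\sum_{j\ge0}(-1)^j\Theta_{k+j}(q).$$
We can now state the main result.

\begin{theorem}\label{main}
Let $L(X)=L(X,G_0,a_0)$ be an unbounded simple Harish-Chandra module over a simple generalized Witt algebra, with $G_0\ne0$ and $X$ as in Theorem \ref{LX}. Then
$$m_n=\dim L(X)_{\sigma-na_0+b}$$
does not depend on $b\in G_0$. The only exception is that, when $X=\Gamma(\sigma,k)$ and $\sigma\in G_0$, the weight $0$ is missing for $n=0$. Moreover, exactly one of the following holds.
\begin{itemize}
\item[(1)] $X=\Gamma(V,\sigma)$, where $h\ne0$ or $V$ is not exceptional. Then
$$L(X)\cong F_\tau\otimes\widehat V\otimes R_h,\qquad \sum_nm_nq^n=P(q)^{2N}\,\ch\widehat V\,\ch R_h.$$
\item[(2)] $X=\Gamma(V_k,\sigma)$ with $h=0$ and $k>N$. Then
$$L(X)\cong B^k_\tau,\qquad \sum_nm_nq^n=\mathcal B_k(q).$$
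\item[(3)] $X=\Gamma(V_k,\sigma)$ with $h=0$ and $k<0$. Then
$$L(X)\cong B^{k+1}_\tau,\qquad \sum_nm_nq^n=\mathcal B_{k+1}(q).$$
\item[(4)] $X=\Gamma(\sigma,k)$ with $1\le k\le N$. Then
$$L(X)\cong B^k_\sigma,\qquad \sum_nm_nq^n=\mathcal B_k(q).$$
\end{itemize}
\end{theorem}
\begin{proof}
The exterior powers of $E$ are $V_0,\dots,V_N$, and they have $\Delta=0$. For them, the condition $\sigma\notin E$ means that $h\ne0$. So the four cases exhaust the list in Theorem \ref{LX}.

Let $M$ be the module claimed to be $L(X)$. By Lemmas \ref{top} and \ref{complex}(3), its top is isomorphic to $X$. The algebra $W$ contains some $\g_\theta$, and $W=\cW$ whenever $h\ne0$. So Propositions \ref{generic}(1), \ref{forms} and \ref{hnonzero} show that the $W$-singular vectors of $M$ lie in its top.

By Lemma \ref{dual}, the module $M'$ is again of one of the kinds treated in these three propositions. They hold for every $\theta$, so the $\iota(W)$-singular vectors of $M'$ also lie in its top. Lemma \ref{criterion} now gives $M\cong L(X)$.

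The character in (1) is read off from the tensor product. For the other cases, fix $(e,\mu)\ne(0,0)$. In this degree the sequence
$$0\to B^k_\tau\to\Omega^k_\tau\to\Omega^{k+1}_\tau\to\cdots$$
is finite and exact. This follows from Lemma \ref{complex}(2) and, for $e=0$, from the exactness of wedge multiplication by $\mu\ne0$. For each $\mu$, the graded dimension of $\Omega^k_\tau$ is $P(q)^{3N}\Theta_k(q)$. Taking the alternating sum gives $\mathcal B_k(q)$. In degree $(0,0)$ we have $Q=0$, which accounts for the missing weight.
\end{proof}

The two factors left in (1) are known. The series $\ch R_h$ was computed by Feigin and Fuchs \cite{FF}. The series $\ch\widehat V$ is $P(q)$ times the graded dimension of a simple highest weight $\widehat{\mathfrak{sl}}_N$-module of level one. This level is not critical, so that character is given by the Kazhdan--Lusztig type formula of Kashiwara and Tanisaki \cite{KT}. Thus all the multiplicities are determined. They depend only on $N$, $V$ and $h$, or on $N$ and $k$, and not otherwise on the group $G$.

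We finish with two examples in which the formulas are completely explicit.

\textbf{Example 1}. Let $\dim D=1$, so that $W$ is a centerless generalized Virasoro algebra. This is the case considered in \cite{BZ}. It is irrational, with $N=1$. Let $X$ be the nontrivial simple subquotient of the module
$$t^ad\cdot v_b=(b+\sigma+ca)(d)\,v_{a+b},\qquad a,b\in G_0,$$
where $c\in\C$. If $c\notin\Z$, then
$$\sum_nm_nq^n=P(q)^3=1+3q+9q^2+22q^3+51q^4+\cdots.$$
If $c\in\Z$, put $k=\max(c,1-c)$. Then, using Lemma \ref{dual} for $c<0$,
$$\sum_nm_nq^n=P(q)^3\sum_{j\ge0}(-1)^jq^{j(j+2k-1)/2}.$$

\textbf{Example 2}. Let $G=\Z\times(\Z+\Z\sqrt2)\subset\C^2=D^*$. The subgroup $G_0=0\times(\Z+\Z\sqrt2)$ gives the rational case, with $N=1$. Every other choice of $G_0$ gives the irrational case, with $N=2$.

In the irrational case, let $V$ be a simple $\gl_2$-module of dimension $s$ that is not exceptional, and let $X=\Gamma(V,\sigma)$. If $3$ divides $s$, then $\sum_nm_nq^n=sP(q)^8$. Otherwise, let $s=s_0<s_1<\cdots$ be the integers that are at least $s$ and congruent to $\pm s$ modulo $6$. The character formula for $\widehat{\mathfrak{sl}}_2$ then gives
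$$\sum_nm_nq^n=P(q)^8\sum_{j\ge0}(-1)^js_j\,q^{(s_j^2-s^2)/12}.$$
For $X=\Gamma(\sigma,1)$ we get $\mathcal B_1(q)=1+6q+28q^2+\cdots$.

\end{document}
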